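\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The minimizers of the CR invariant energy $E_1$]{Classification of the minimizers of the CR invariant energy $E_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete $C^2$ surfaces with vanishing energy $E_1$ in the 3-dimensional Heisenberg group, with no symmetry assumption. The closed ones are the images of a shifted Heisenberg sphere under CR automorphisms of $S^3$, which proves a conjecture of Cheng, Yang and Zhang. The statement fails in the class $C^{1,1}$. We also show that $E_1$ has infimum zero, never attained, in every isotopy class of tori, and that it is infinite on every closed surface of higher genus.
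\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $H_1=\mathbb C\times\mathbb R$ be the Heisenberg group, with coordinates $z=x+iy=re^{i\phi}$, $t$ and contact form $\Theta=dt+x\,dy-y\,dx$. We identify $H_1\cup\{\infty\}$ with the CR sphere $S^3$. The CR automorphisms fixing $\infty$ are called \emph{similarities}; they are generated by left translations, rotations and the dilations $(z,t)\mapsto(\lambda z,\lambda^2t)$. A point of a surface $\Sigma$ is \emph{singular} if the tangent plane there is $\ker\Theta$. On the nonsingular part $\Sigma^*$ one has the characteristic unit tangent $e_1$, the deviation function $\alpha$ and the $p$-mean curvature $H$ (see \cite{CHMY05} or Section \ref{S2}). The energy
\begin{equation}\label{E1}
E_1(\Sigma)=\int_{\Sigma^*}|H_{cr}|^{3/2}\,|\Theta\wedge e^1|,\qquad H_{cr}=e_1\alpha+\frac12\alpha^2+\frac16H^2,
\end{equation}
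was introduced by Cheng \cite{C} and put in this form by Cheng, Yang and Zhang \cite{CYZ18}. Its integrand depends on the 2-jet of $\Sigma$ and is pointwise CR invariant \cite[Proposition 2.2]{CCYZ}. As in \cite{CCYZ}, a surface with $H_{cr}=0$ on $\Sigma^*$ is called an \emph{absolute $E_1$-minimizer}.

Cheng, Chiu, Yang and Zhang \cite{CCYZ} showed that $H_{cr}=0$ is a hyperbolic equation. They proved local uniqueness of smooth solutions with data on a non-characteristic circle $r=\mathbf c>0$. They also found all smooth complete solutions with rotational symmetry, namely the paraboloids $t=\pm\frac{\sqrt3}2r^2$ and the shifted Heisenberg spheres
\begin{equation}\label{shifted}
\Big(r^2\pm\frac{\sqrt3}2\rho_0^2\Big)^2+4t^2=\rho_0^4,\qquad\rho_0>0.
\end{equation}
Put
\[
\mathcal P=\Big\{t=-\frac{\sqrt3}2r^2\Big\},\qquad\mathcal S=\mathcal P\cup\{\infty\}.
\]
We call the image of $\mathcal S$ under a CR automorphism of $S^3$ a \emph{standard sphere}. All the surfaces (\ref{shifted}) are standard spheres (Lemma \ref{L-std}). Our first result is a uniqueness theorem at a singular point. It needs no initial data.

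\begin{theorem}\label{T-local}
Every singular point of a $C^2$ absolute $E_1$-minimizer has a neighborhood in the surface which is contained in a standard sphere.
\end{theorem}

This allows us to remove the symmetry assumption from \cite[Theorem 1.2]{CCYZ}. Completeness refers to the metric induced from Euclidean $\mathbb R^3$, and surfaces have no boundary.

\begin{theorem}\label{T-class}
A complete connected immersed $C^2$ surface in $H_1$ is an absolute $E_1$-minimizer if and only if it is embedded and is, up to a similarity, one of the following:
\begin{enumerate}
\item the vertical plane $y=0$;
\item a paraboloid $t=\pm\frac{\sqrt3}2r^2$;
\item the cubic surface $\mathcal C=\{2ty=3x+(x+3)(x^2+y^2)\}$;
\item a standard sphere contained in $H_1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C-closed}
\textup{(a)} A closed connected immersed $C^2$ surface in $S^3$ has $E_1=0$ if and only if it is the image of a shifted Heisenberg sphere under a CR automorphism of $S^3$.

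\textup{(b)} If the graph of $u\in C^2(\mathbb R^2)$ has $E_1=0$, then $u=\pm\frac{\sqrt3}2r^2+ax+by+c$.
\end{corollary}

Part (a) is Conjecture 1 of \cite{CYZ18}, in the form in which it is asked after \cite[Theorem 1.2]{CCYZ}. To our knowledge, the only earlier result without symmetry is that a torus with no singular points has positive energy (\cite{CYZ18}; see also the introduction of \cite{Ho}).

The regularity assumption is sharp. In \cite[Remark 4.4]{CCYZ}, halves of two surfaces (\ref{shifted}) are glued to a $C^1$ sphere which is not $C^2$ along its equator. We show that $C^2$ regularity cannot be dropped even at the singular points alone.

\begin{proposition}\label{P-sharp}
There are embedded $C^{1,1}$ spheres in $S^3$ with $E_1=0$ which are real analytic away from two singular points and are not standard spheres.
\end{proposition}

Next we consider tori. The Clifford torus was conjectured in \cite{CYZ18} to minimize $E_1$ among them. In \cite{CCYZ} it was shown to be unstable, and the question was raised of finding the minimizing tori if there are any. Ho \cite{Ho} extended the instability to a range of Rossi spheres. We answer the question by showing that finite energy can always be removed by a $C^0$-small deformation.

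\begin{theorem}\label{T-flex}
Let $\Sigma\subset H_1$ be a closed smooth embedded surface with $E_1(\Sigma)<\infty$, and let $\varepsilon>0$. There is a smooth isotopy, moving each point by less than $\varepsilon$, from $\Sigma$ to a surface with $E_1<\varepsilon$.
\end{theorem}

\begin{corollary}\label{C-genus}
Consider closed connected embedded $C^2$ surfaces of genus $g$ in $S^3$.
\begin{enumerate}
\item For $g=0$, the minimum of $E_1$ is $0$, attained exactly by the standard spheres.
\item For $g=1$, every surface has $E_1>0$, while $\inf E_1=0$ in every isotopy class. Thus there is no $E_1$-minimizing torus.
\item For $g\ge2$, every surface has $E_1=\infty$.
\end{enumerate}
\end{corollary}

The idea of Theorem \ref{T-local} is as follows. With $s=\log r$, the linearized equation at $\mathcal P$ is $v_{ss}=3v_{\phi\phi}+4v$. Its solutions which decay as $s\to-\infty$ come from CR automorphisms, and all Fourier modes of order at least $2$ oscillate. We find two conservation laws of the nonlinear equation. A combination of them is coercive on the oscillating modes and prevents these from decaying.

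Section \ref{S2} treats standard spheres and singular points, and Section \ref{S3} the conservation laws. Theorem \ref{T-local} and Proposition \ref{P-sharp} are proved in Section \ref{S4}, Theorem \ref{T-class} in Section \ref{S5}, and Theorem \ref{T-flex} in Section \ref{S6}.

\section{Standard spheres and singular points}\label{S2}

\subsection{Structure equations}
Let $\Sigma$ be a $C^2$ surface. On $\Sigma^*$ choose locally $e_1\in T\Sigma\cap\ker\Theta$ with $dz(e_1)=e^{i\vartheta}$, and let $e_2\in\ker\Theta$ satisfy $dz(e_2)=ie^{i\vartheta}$. Then $\alpha$ is defined by $V:=\partial_t+\alpha e_2\in T\Sigma$, and $H=e_1\vartheta$. The functions $\vartheta,\alpha$ are $C^1$. Reversing $e_1$ changes the signs of $\alpha$ and $H$. We call the integral curves of $e_1$ \emph{leaves}.

Let $e^1,\Theta$ be the coframe dual to $e_1,V$, and put $\Omega=e^1\wedge\Theta$. On $\Sigma^*$ we have
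\begin{equation}\label{dz}
dz=e^{i\vartheta}(e^1+i\alpha\Theta).
\end{equation}
Using $d\Theta=2dx\wedge dy$ and differentiating (\ref{dz}), we get
\begin{equation}\label{str}
d\Theta=2\alpha\Omega,\qquad de^1=\alpha H\Omega,\qquad d\vartheta=He^1+(e_1\alpha+2\alpha^2)\Theta.
\end{equation}

On a graph $t=u(z)$ we have $\Theta=\im(\bar X\,dz)$ with $X=z-2iu_{\bar z}$. The singular points are the zeros of $X$. Elsewhere we choose $e_1$ so that $X=De^{i\vartheta}$ with $D>0$, and then $\alpha=1/D$. Since $e^{-i\vartheta}e_1X=e_1D+iDH$,
\begin{equation}\label{mu}
D^2H_{cr}=\frac12-\re\mu+\frac16(\im\mu)^2,\qquad\mu:=e^{-i\vartheta}e_1X=X_z+X_{\bar z}e^{-2i\vartheta}.
\end{equation}

\subsection{Standard spheres}
Put $w=r^2-2it$. Then $H_1=\{\re w=|z|^2\}\subset\mathbb C^2$ and $\mathcal P=\{\im(e^{-i\pi/3}w)=0\}$. The inversion $(z,w)\mapsto(z/w,1/w)$ is a CR automorphism of $S^3$. The reflection $(z,t)\mapsto(\bar z,-t)$ is anti-CR and preserves $H_{cr}$, since it sends $(\vartheta,\alpha,H)$ to $(-\vartheta,\alpha,-H)$. Both maps take $\mathcal S$ to the closure of $\{t=\frac{\sqrt3}2r^2\}$. Hence $\mathcal S$ is a real analytic sphere whose singular points are $0$ and $\infty$, and the reflection permutes the standard spheres. On $\mathcal P$ we have $\mu=1+i\sqrt3$, so standard spheres are absolute $E_1$-minimizers.

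\begin{lemma}\label{L-std}
The surfaces \textup{(\ref{shifted})} and $\mathcal C\cup\{\infty\}$ are standard spheres. If a standard sphere contains $\infty$, then its part in $H_1$ is similar to $\{t=\pm\frac{\sqrt3}2r^2\}$ when $\infty$ is a singular point, and to $\mathcal C$ otherwise.
\end{lemma}

\begin{proof}
The map $(z_1,z_2)=\big(\frac{2\sqrt3z}{w+3},\frac{w-3}{w+3}\big)$ identifies $S^3$ with the unit sphere of $\mathbb C^2$. Consider the circular arcs $\Gamma$ which cross the closed unit disc and meet its boundary at the angle $\pi/6$. Any two are related by an automorphism of the disc, and such automorphisms extend to the ball. So all the surfaces $\{z_2\in\Gamma\}$ and $\{z_1\in\Gamma\}$ are CR equivalent.

The ray $\arg w=\pi/3$ and the circles $|w\pm\frac{\sqrt3}2\rho_0^2|=\rho_0^2$ meet the imaginary axis at the angle $\pi/6$. Hence $\mathcal S$ and (\ref{shifted}) have the form $\{z_2\in\Gamma\}$. The equation of $\mathcal C$ is $\re(z(\bar w+3))+3|z|^2=0$, that is, $\re z_1+\frac{\sqrt3}2|z_1|^2=0$. This has the form $\{z_1\in\Gamma\}$. The point $\infty$ has $z_1=0$, which is not an end of $\Gamma$, so it is nonsingular. The last assertion follows because rotations and dilations act transitively on the nonsingular points of $\mathcal S$.
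\end{proof}

\subsection{Singular points}

\begin{proposition}\label{P-sing}
Let the origin be a singular point of a $C^2$ graph $t=u(z)$ with $E_1<\infty$. Then the quadratic Taylor polynomial $Q$ of $u$ at $0$ is $\pm\frac{\sqrt3}2r^2$. In particular the singular point is isolated, and the characteristic line field has index $1$ there.
\end{proposition}

\begin{proof}
We have $u(0)=0$ and $du(0)=0$, so $u_\lambda(z)=\lambda^{-2}u(\lambda z)$ tends to $Q$ in $C^2_{loc}$ as $\lambda\to0$. Suppose that the graph of $Q$ is nonsingular with $H_{cr}\ne0$ over some closed disc $\Delta\not\ni0$. By dilation invariance, the energy of $u$ over $\lambda\Delta$ has a positive limit as $\lambda\to0$. Infinitely many of these discs are disjoint, so $E_1=\infty$, a contradiction.

Thus the right side of the first equation in (\ref{mu}) vanishes for $Q$ wherever $X\neq0$. For $Q$, the map $X$ is real linear with trace $2$. If it has rank one, then $e^{i\vartheta}$ is an eigenvector with eigenvalue $2$. This gives $\mu=2$, which is impossible. So $X$ is invertible, $\vartheta$ takes all values, and $\mu$ runs over the whole circle with center $X_z$ and radius $|X_{\bar z}|$. This circle lies on a parabola, so $X_{\bar z}=0$. Then $Q=kr^2$ and $\mu=1-2ik$, whence $k^2=3/4$. For $u$ itself we obtain $X=(1-2ik)z+o(r)$, which gives the last assertion.
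\end{proof}

\section{Two conservation laws}\label{S3}

In this section $\Sigma$ is a nonsingular $C^2$ graph with $H_{cr}=0$. Put
\[
h=\frac H3,\qquad K=V\alpha-h^3,\qquad p+iq=ze^{-i\vartheta},\qquad\sigma_k=h^ke^1-\frac k{k+1}h^{k+1}\Theta.
\]
The function $K$ is the density of Cheng's second invariant area element $dA_2$ (see \cite{CYZ18}). The equation reads $e_1\alpha=-\frac12(\alpha^2+3h^2)$. With (\ref{str}) it gives
\begin{gather}
d\vartheta=3he^1+\tfrac32(\alpha^2-h^2)\Theta=3\sigma_1+\tfrac32\alpha^2\Theta,\label{dtheta}\\
K\Theta=d\alpha+\tfrac12\alpha^2e^1+\tfrac32\sigma_2,\label{KT}\\
d(\alpha^k\Theta)=\big[(2-\tfrac k2)\alpha^{k+1}-\tfrac{3k}2\alpha^{k-1}h^2\big]\Omega.\label{dak}
\end{gather}

\begin{proposition}\label{P-cons}
The continuous 1-forms $K^{2/3}\Theta$ \textup{(}on the set where $K>0$\textup{)} and
\[
\beta=r^2\big(\sigma_3-\tfrac14\alpha^4\Theta\big)+3q\sigma_2+p\alpha^3\Theta-\alpha^2\Theta
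\]
are closed in the sense of distributions.
\end{proposition}

Since $h$ and $K$ are only continuous, we must first justify the chain rule for them. The next two lemmas are analogues of known facts on continuous solutions of scalar balance laws \cite{Daf,ABC,CMP}. The second is a commutator estimate of the kind used in \cite{DL,CET}.

\begin{lemma}\label{L-holder}
The function $h$ is locally H\"older continuous with exponent $1/2$.
\end{lemma}

\begin{proof}
We use $z$ as a coordinate. For a tangent vector $\dot z$ with $\Theta(\dot z)>0$, put $L(z,\dot z)=\frac32|\dot z|^2/\Theta(\dot z)$. This function is $C^1$ in $z$ and smooth in $\dot z$. By (\ref{dz}) and (\ref{dtheta}),
\[
L(z,\dot z)-d\vartheta(\dot z)=\frac{3\,(e^1(\dot z)-h\Theta(\dot z))^2}{2\,\Theta(\dot z)}\ge0,
\]
with equality for $\dot z=V+he_1$. By Peano's theorem, this continuous vector field has an integral curve $\gamma$ with any given $\gamma(0)=z_0$. For small $\delta\in\mathbb C$ let $\tau=|\delta|^{1/2}$ and $\gamma_\pm(s)=\gamma(s)\pm(1-|s|/\tau)\delta$ for $|s|\le\tau$. Then
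\[
L(\gamma_+,\dot\gamma_+)+L(\gamma_-,\dot\gamma_-)-2L(\gamma,\dot\gamma)=O(|\delta|+|\delta|^2/\tau^2)=O(|\delta|).
\]
Integration over $[-\tau,0]$ bounds $\vartheta(z_0+\delta)+\vartheta(z_0-\delta)-2\vartheta(z_0)$ above by $O(|\delta|^{3/2})$. Integration over $[0,\tau]$ bounds its negative in the same way. These bounds are locally uniform in $z_0$, and they persist when $\vartheta\in C^1$ is multiplied by a smooth cutoff. A bounded continuous function with second differences $O(|\delta|^{3/2})$ is of class $C^{1,1/2}$ \cite[Chapter V, \S4]{St}. Hence $h=\frac13d\vartheta(e_1)\in C^{1/2}_{loc}$.
\end{proof}

\begin{lemma}\label{L-moll}
Let $\omega(g)$ be a polynomial in $g$ whose coefficients are $C^1$ 1-forms on a plane domain. Let $g$ be a continuous function with mollifications $g_\epsilon$. Assume that $g\in C^{1/2}_{loc}$ or that $\omega$ has degree one in $g$. If $d[\omega(g)]\in L^\infty_{loc}$, then $d[\omega(g_\epsilon)]$ is locally uniformly bounded and converges weakly to $d[\omega(g)]$.
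\end{lemma}

\begin{proof}
Let $f(z,g)$ be a component of $\omega(g)$. Under either assumption, for $|z'-z|\le\epsilon$,
\[
f(z',g(z'))=f(z,g_\epsilon(z))+f_g(z,g_\epsilon(z))\,(g(z')-g_\epsilon(z))+O(\epsilon).
\]
Integrating against the gradient of the mollifier gives
\[
\nabla\big[f(\cdot,g)\big]_\epsilon=f_g(\cdot,g_\epsilon)\nabla g_\epsilon+O(1)=\nabla\big[f(\cdot,g_\epsilon)\big]+O(1).
\]
So $d[\omega(g_\epsilon)]=(d[\omega(g)])_\epsilon+O(1)$ is bounded. It converges weakly because $\omega(g_\epsilon)\to\omega(g)$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-cons}]
For a smooth function $g$ in place of $h$, (\ref{str}) gives
\[
d[\sigma_k(g)]=kg^{k-1}dg\wedge(e^1-g\Theta)+\big(3\alpha hg^k-\tfrac{2k}{k+1}\alpha g^{k+1}\big)\Omega.
\]
By (\ref{dtheta}) and (\ref{dak}), $d\sigma_1=\frac12(3\alpha h^2-\alpha^3)\Omega$. The two lemmas and the case $k=1$ show that $dh_\epsilon\wedge(e^1-h_\epsilon\Theta)$ is bounded and converges weakly to $-\frac12\alpha(\alpha^2+h^2)\Omega$. As $h_\epsilon\to h$ locally uniformly, the cases $k=2,3$ yield
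\begin{equation}\label{dsig}
d\sigma_2=\big(\tfrac23\alpha h^3-\alpha^3h\big)\Omega,\qquad d\sigma_3=-\tfrac32\alpha^3h^2\Omega.
\end{equation}

We have $d(\alpha^2e^1)=[3\alpha^3h-2\alpha(K+h^3)]\Omega$, so (\ref{KT}) and (\ref{dsig}) give $d(K\Theta)=-\alpha K\Omega$. By Lemma \ref{L-moll}, $dK_\epsilon\wedge\Theta$ is bounded and converges weakly to $-3\alpha K\Omega$. Therefore
\[
d(K^{2/3}\Theta)=\tfrac23K^{-1/3}(-3\alpha K)\Omega+2\alpha K^{2/3}\Omega=0.
\]

The form $\sigma_3-\frac14\alpha^4\Theta$ is closed by (\ref{dak}) and (\ref{dsig}). From (\ref{dz}) we get $dp=e^1+q\,d\vartheta$, $dq=\alpha\Theta-p\,d\vartheta$ and $d(r^2)=2pe^1+2q\alpha\Theta$. Hence
\begin{align*}
d\big[r^2(\sigma_3-\tfrac14\alpha^4\Theta)\big]&=\big[-p(\tfrac32h^4+\tfrac12\alpha^4)-2q\alpha h^3\big]\Omega,\\
d(3q\sigma_2)&=\big[p(\tfrac32h^4+\tfrac92\alpha^2h^2)+q(2\alpha h^3-3\alpha^3h)-3\alpha h^2\big]\Omega,\\
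d(p\alpha^3\Theta)&=\big[p(\tfrac12\alpha^4-\tfrac92\alpha^2h^2)+3q\alpha^3h+\alpha^3\big]\Omega.
\end{align*}
The sum is $(\alpha^3-3\alpha h^2)\Omega=d(\alpha^2\Theta)$.
\end{proof}

\section{Proof of Theorem \ref{T-local}: uniqueness at a singular point}\label{S4}

Write $z=e^{s+i\phi}$ and consider graphs
\begin{equation}\label{vgraph}
t=r^2\Big(-\frac{\sqrt3}2+v(s,\phi)\Big),\qquad s\le1,
\end{equation}
with $\|v\|_{C^2}$ small. Put $\mathbf v=(v,v_s,v_\phi,v_{s\phi},v_{\phi\phi})$. We write $O_k$ for a quantity bounded pointwise by a universal constant times $|\mathbf v|^k$, and $\oint$ for the integral over a circle $s=\mathrm{const}$.

Here $X=zY$ with $Y=1+v_\phi+i(\sqrt3-2v-v_s)$, so the graph is nonsingular and $\chi:=\vartheta-\phi=\arg Y$. Since $re_1=\cos\chi\,\partial_s+\sin\chi\,\partial_\phi$, we have $\mu=Y+e^{-i\chi}(\cos\chi\,Y_s+\sin\chi\,Y_\phi)$. Expanding (\ref{mu}) gives
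\begin{equation}\label{lin}
2\sqrt3\,D^2H_{cr}=v_{ss}-3v_{\phi\phi}-4v+O(|\mathbf v|^2+v_{ss}^2).
\end{equation}
So an absolute $E_1$-minimizer satisfies $v_{ss}=O_1$ and
\begin{equation}\label{KG}
v_{ss}-3v_{\phi\phi}-4v=O_2.
\end{equation}

\subsection{An integral identity}

\begin{lemma}\label{L-id}
Let \textup{(\ref{vgraph})} be an absolute $E_1$-minimizer with $\|v\|_{C^2}$ small, and suppose that $\mathbf v\to0$ uniformly as $s\to-\infty$. Then for every $s\le1$
\begin{equation}\label{id}
\mathcal Q(v):=\oint\Big[2(v_{s\phi}+\sqrt3v_{\phi\phi})^2+(v_{s\phi}-\sqrt3v_{\phi\phi})^2-12v_\phi^2\Big]d\phi=\oint O_3\,d\phi.
\end{equation}
\end{lemma}

\begin{proof}
Put $S=\sin\chi$, $C=\cos\chi$, $B=1+v_\phi$ and $b=rh$. Along a circle we have $\Theta=r^2B\,d\phi$, and (\ref{dz}) gives $e^1=rS\,d\phi$ and $r\alpha=C/B$. Also $p=rC$ and $q=-rS$. With $\kappa=r^3K$, the restrictions of (\ref{dtheta}), (\ref{KT}) and the two closed forms to the circle are
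\begin{equation}\label{circ}
\chi_\phi=G-1,\qquad\kappa B=(C/B)_\phi+N,\qquad K^{2/3}\Theta=\kappa^{2/3}B\,d\phi,\qquad\beta=U\,d\phi,
\end{equation}
where $G,N,U$ are the following functions of $(\chi,B,b)$:
\begin{gather*}
G=3bS+\frac{3C^2}{2B}-\frac32b^2B,\qquad N=\frac{SC^2}{2B^2}+\frac32b^2S-b^3B,\\
U=Sb^3-3S^2b^2+B\Big(2Sb^3-\frac34b^4\Big)-\frac{C^4}{4B^3}+\frac{C^4}{B^2}-\frac{C^2}B.
\end{gather*}
For $v=0$ we have $(\chi,B,b)=(\frac\pi3,1,b_0)$ with $b_0=\frac{\sqrt3}6$, and $\kappa=\frac{\sqrt3}9>0$. Put
\[
\xi=\chi-\tfrac\pi3,\quad\eta=B-1,\quad\zeta=\sqrt3(b-b_0),\quad P_+=\xi_\phi+\tfrac12\eta,\quad P_-=P_++\tfrac{\sqrt3}2\eta_\phi.
\]
The function $\xi$ is smooth in $(v,v_s,v_\phi)$, with linear part $-\frac14(2v+v_s+\sqrt3v_\phi)$. Hence
\begin{equation}\label{Ppm}
P_\pm=-\tfrac14(v_{s\phi}\pm\sqrt3v_{\phi\phi})+O_2.
\end{equation}
The linear part of $G-1$ is $\zeta-\frac{\sqrt3}2\xi-\frac12\eta$. Since $\zeta$ is small, the first equation in (\ref{circ}) gives $\zeta=P_++\frac{\sqrt3}2\xi+O_2$. Therefore
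\begin{equation}\label{zeta}
\oint\zeta^2d\phi=\oint\big(P_+^2+\tfrac{\sqrt3}2\xi\eta+\tfrac34\xi^2+O_3\big)d\phi.
\end{equation}

As $G-1=\chi_\phi$, the integrals of $N$ and $U$ over the circle equal those of
\[
\hat N=N-b_0(G-1),\qquad\hat U=U-(b_0^2-2b_0S)(G-1).
\]
We have
\[
\partial_b\hat N=3(S-bB)(b-b_0),\qquad\partial_b\hat U=3(S-bB)(b+b_0-2S)(b-b_0),
\]
while at $b=b_0$
\begin{align*}
\hat N&=\frac{SC^2}{2B^2}-\frac{\sqrt3C^2}{4B}-\frac S8+\frac{\sqrt3B}{144}+\frac{\sqrt3}6,\\
\hat U&=\frac{S^2}4-\frac{13\sqrt3S}{36}+\frac1{12}+B\Big(\frac1{192}-\frac{\sqrt3S}{72}\Big)+\frac{C^4}{B^2}-\frac{C^4}{4B^3}-\frac{C^2}B\Big(\frac98-\frac{\sqrt3S}2\Big).
\end{align*}
Taylor's formula now gives, with constants $c_0,c_1$,
\begin{align}
\hat N&=\tfrac{\sqrt3}9-\tfrac{\sqrt3}{18}\eta+\tfrac{\sqrt3}6\zeta^2+\tfrac{\sqrt3}8(\eta^2-\xi^2)+\tfrac14\xi\eta+O_3,\label{Nhat}\\
\hat U&=c_0+c_1\eta-\tfrac13\zeta^2+\tfrac14\xi^2+\tfrac{\sqrt3}{18}\xi\eta+O_3.\label{Uhat}
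\end{align}
From $\kappa B=(C/B)_\phi+b_0\xi_\phi+\hat N$ we get $3\sqrt3\,\kappa=1-3P_-+O_2$. Since $(1+k)^{2/3}=\frac13+\frac23(1+k)-\frac19k^2+O(|k|^3)$, it follows that
\[
3\kappa^{2/3}B=\tfrac13B+2\sqrt3\,\kappa B-P_-^2+O_3.
\]
We integrate, using $\oint\eta\,d\phi=0$ and (\ref{zeta})--(\ref{Uhat}):
\begin{align*}
3\oint K^{2/3}\Theta&=2\pi+\oint\big(P_+^2-P_-^2+\sqrt3\,\xi\eta+\tfrac34\eta^2+O_3\big)d\phi,\\
9\oint\beta&=18\pi c_0+\oint\big(-3P_+^2-\sqrt3\,\xi\eta+O_3\big)d\phi.
\end{align*}
By Proposition \ref{P-cons} the left sides are independent of $s$. Letting $s\to-\infty$, we see that both integrals on the right vanish for all $s$. Their sum gives $\oint(2P_+^2+P_-^2-\frac34\eta^2)d\phi=\oint O_3\,d\phi$. By (\ref{Ppm}) this is (\ref{id}).
\end{proof}

\subsection{A gap lemma}

\begin{lemma}\label{L-gap}
There is $\epsilon>0$ with the following property. Let \textup{(\ref{vgraph})} be an absolute $E_1$-minimizer with $\|v\|_{C^2}\le\epsilon$ and $\mathbf v\to0$ uniformly as $s\to-\infty$. Suppose that for each $j=0,1,2$ the function $v$ has a zero within distance $\epsilon$ of $(s,\phi)=(0,2\pi j/3)$. Then $v\equiv0$.
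\end{lemma}

\begin{proof}
Let $M=\sup_{s\le1}\|\mathbf v(s,\cdot)\|_{L^2}$, so that $M=O(\epsilon)$. Write $v=\sum_{|n|\le1}v_n(s)e^{in\phi}+v^\perp$, where $v^\perp$ contains the Fourier modes $|n|\ge2$. By (\ref{KG}),
\[
v_n''-\lambda_n^2v_n=O(M^2),\qquad\lambda_0=2,\quad\lambda_{\pm1}=1.
\]
The function $d_n=v_n'-\lambda_nv_n$ is bounded on $(-\infty,1]$ and satisfies $d_n'+\lambda_nd_n=O(M^2)$. Integrating from $-\infty$ gives $d_n=O(M^2)$. Integrating $v_n'-\lambda_nv_n=d_n$ backward from $s=1$, we find constants $a_n=O(M)$ with
\begin{equation}\label{low}
v_n=a_ne^{\lambda_ns}+O(M^2),\qquad v_n'=\lambda_nv_n+O(M^2)\qquad(|n|\le1,\ s\le1).
\end{equation}

The form $\mathcal Q$ is the sum of its values on the parts of $v$ with fixed $|n|$. It vanishes on the part $n=0$. On the part $|n|=1$ it vanishes when $v_s=v$, so by (\ref{low}) this part contributes $O(M^3)$. Since $\oint(v^\perp_{\phi\phi})^2d\phi\ge4\oint(v^\perp_\phi)^2d\phi$,
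\[
\mathcal Q(v^\perp)\ge\oint\big[2(v^\perp_{s\phi})^2+6(v^\perp_{\phi\phi})^2-12(v^\perp_\phi)^2\big]d\phi\ge\oint\big[2(v^\perp_{s\phi})^2+3(v^\perp_{\phi\phi})^2\big]d\phi.
\]
By Lemma \ref{L-id}, $\mathcal Q(v^\perp)=O(\epsilon M^2)$. The Poincar\'e and Sobolev inequalities on the circle give
\begin{equation}\label{high}
\|\mathbf v^\perp(s,\cdot)\|_{L^2}+\|v^\perp(s,\cdot)\|_{L^\infty}=O(\sqrt\epsilon M)\qquad(s\le1).
\end{equation}
Thus $v=a_0e^{2s}+2\re(a_1e^{s+i\phi})+O(\sqrt\epsilon M)$ pointwise. Evaluation at the three zeros is a uniformly invertible linear system for $(a_0,a_1)\in\mathbb R\times\mathbb C$, so $a_0,a_1=O(\sqrt\epsilon M)$. Now (\ref{low}) and (\ref{high}) give $M=O(\sqrt\epsilon M)$. For small $\epsilon$ this forces $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-local}]
After a left translation and possibly the reflection, Proposition \ref{P-sing} lets us write the surface near the singular point as $t=u(z)$, with quadratic Taylor polynomial $Q=-\frac{\sqrt3}2r^2$ at $0$. The dilated graphs $u_\lambda$ converge to $Q$ in $C^2(\{r\le4\})$. For $j=0,1,2$ let $(z_j,w_j)$ be the point of the graph of $u_\lambda$ over $z_j=e^{2\pi ij/3}$.

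For $(c,\tau)\in\mathbb C\times\mathbb R$, the map
\[
g_{c,\tau}(z,w)=\frac{(z+cw,\ w)}{1+2\bar cz+(|c|^2+i\tau)w}
\]
is a CR automorphism fixing the origin. For small $(c,\tau)$, it sends the three points into $\mathcal P$ exactly when
\[
\im\frac{e^{i\pi/3}(1+2\bar cz_j)}{w_j}+\tau'=0\quad(j=0,1,2),\qquad\tau':=\tfrac{\sqrt3}2|c|^2+\tfrac12\tau.
\]
This is a real linear system for $(c,\tau')$. As $\lambda\to0$ we have $w_j\to2e^{i\pi/3}$, and the system tends to the invertible homogeneous system $\im(\bar cz_j)+\tau'=0$. So it has a solution for small $\lambda$, and $(c,\tau)\to0$.

The image under $g_{c,\tau}$ of the graph of $u_\lambda$ therefore contains a graph $t=\tilde u_\lambda(z)$ over $\{r\le3\}$, with $\tilde u_\lambda\to Q$ in $C^2$. The origin is still singular. By Proposition \ref{P-sing}, the quadratic Taylor polynomial of $\tilde u_\lambda$ is $Q$ for small $\lambda$. Hence $v=r^{-2}(\tilde u_\lambda-Q)$ satisfies all the hypotheses of Lemma \ref{L-gap} for small $\lambda$, and $\tilde u_\lambda=Q$ near $0$.
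\end{proof}

\subsection{Sharpness of the regularity assumption}

\begin{proof}[Proof of Proposition \ref{P-sharp}]
Off the $t$-axis use the coordinates
\[
\tilde s=\tfrac12\log|w|,\qquad\tilde\phi=\phi-\tfrac12\arg w,\qquad\gamma=\arg w-\tfrac\pi3.
\]
Dilations and rotations translate $(\tilde s,\tilde\phi)$. The involution $\iota(z,w)=(\bar z/\bar w,1/\bar w)$ acts by $(\tilde s,\tilde\phi,\gamma)\mapsto(-\tilde s,-\tilde\phi,\gamma)$. All these maps preserve the equation $H_{cr}=0$.

Consider surfaces $\gamma=f(\tilde\phi+c\tilde s)$ with $f$ small in $C^2$ and $c$ near $\sqrt2$. To first order $\gamma=-v/2$. By (\ref{lin}) and the implicit function theorem, $H_{cr}=0$ becomes an analytic autonomous equation
\[
f''=-\frac4{3-c^2}f+O(f^2+f'^2),
\]
which is invariant under reversal of the independent variable. For small $\delta>0$, the solution with $f(0)=\delta$, $f'(0)=0$ returns transversally to $f'=0$. By reversibility it is even and periodic. Its period is continuous in $c$ and tends to $\pi\sqrt{3-c^2}$ as $\delta\to0$. So for every small $\delta$ we can choose $c$ to make the period equal to $\pi$.

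The resulting surface is a graph $t=r^2k(\phi+c\log r)$, $r>0$, with $k$ analytic, periodic and nonconstant. It extends to the origin with bounded second derivatives, and the origin is its only singular point in $H_1$. It is invariant under $\iota$, so it is also $C^{1,1}$ at $\infty$. By Proposition \ref{P-sing} it is not $C^2$ at the origin, so its closure is not a standard sphere.
\end{proof}

\section{Proof of Theorem \ref{T-class}: the classification}\label{S5}

The listed surfaces are closed subsets of $\mathbb R^3$, hence complete. Vertical planes have $\alpha=H=0$, and the other surfaces are absolute $E_1$-minimizers by Lemma \ref{L-std}. Conversely, let $F:\Sigma\to H_1$ be a complete connected $C^2$ immersion with $H_{cr}=0$.

\begin{lemma}\label{L-leaf}
A leaf starting at a point where $\alpha<0$ keeps $\alpha<0$ and converges, after finite length, to a singular point of $\Sigma$.
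\end{lemma}

\begin{proof}
Since $e_1\alpha\le-\frac12\alpha^2$, the function $\alpha$ decreases and the leaf exists only for a finite forward time. Along it $|\dot z|=1$ and $|\dot t|\le|z|$, so its Euclidean length is finite. By completeness it has a limit in $\Sigma$. The limit is singular, since otherwise the leaf could be continued.
\end{proof}

A \emph{lift} of a set $A\subset H_1$ is a continuous map $j:A\to\Sigma$ with $F\circ j=\mathrm{id}$. Two lifts of a connected set which agree at one point are equal. A lift of a surface is an open map. If the surface is a closed subset of $H_1$, the image of the lift is also closed, so $F$ is an embedding onto that surface.

The cubic $\mathcal C$ contains the $t$-axis, and its tangent plane is vertical (that is, $\alpha=0$) only there. The axis divides $\mathcal C$ into two parts. We call the image under a similarity of the closure of either part a \emph{half-cubic}. Its boundary is a vertical line.

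\begin{lemma}\label{L-cont}
Let $p\in\Sigma$ be a singular point. Then either $F$ is an embedding onto a surface of type \textup{(2)} or \textup{(4)}, or some half-cubic has a lift which maps an interior point to $p$.
\end{lemma}

\begin{proof}
By Theorem \ref{T-local} there is a CR automorphism $\Psi$ such that $\tilde F=\Psi\circ F$ maps a neighborhood of $p$ onto a neighborhood of $0=\tilde F(p)$ in $\mathcal P$. Let $o=\Psi(\infty)\neq0$. Put $R_*=|z(o)|$ if $o\in\mathcal P$, and $R_*=\infty$ otherwise. Let $R\le R_*$ be maximal such that $A_R=\Psi^{-1}(\mathcal P\cap\{r<R\})$ has a lift $j$ through $p$. This lift is a local isometry for the Euclidean metrics. By completeness it extends continuously to the closure $\bar A_R$ of $A_R$ in $H_1$.

Suppose that $R<R_*$. Then $j(\bar A_R)$ is compact, and $z\circ\tilde F$ is injective on it and is a local diffeomorphism at each of its points. So $\tilde F$ maps a neighborhood of $j(\bar A_R)$ diffeomorphically onto a $C^2$ graph over a larger disc, which agrees with $\mathcal P$ for $r\le R$. Take $R'>R$ close to $R$, and dilate so that the circle $r=R'$ becomes $s=1$. The corresponding function $v$ vanishes for $s\le0$, and its $C^2$ norm tends to $0$ as $R'\to R$. By Lemma \ref{L-gap} the graph agrees with $\mathcal P$ for $r\le R'$. This contradicts maximality, so $R=R_*$.

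If $R_*=\infty$, then $j$ lifts all of $\Psi^{-1}(\mathcal S)\cap H_1$, which has type (2) or (4) by Lemma \ref{L-std}. If $R_*<\infty$, this surface is similar to $\mathcal C$. The circle $\mathcal P\cap\{r=R_*\}$ is the intersection of $S^3$ with a complex line $w=\mathrm{const}$ through $o$. So $\Psi^{-1}$ maps it to a vertical line together with $\infty$, and $\bar A_R$ is a half-cubic.
\end{proof}

\begin{lemma}\label{L-cubic}
On the axis of $\mathcal C$ we have $H\ne0$. A surface similar to $\mathcal C$ which has the same 2-jets as $\mathcal C$ along this axis is equal to $\mathcal C$.
\end{lemma}

\begin{proof}
At the point $(0,t)$ the direction of $e_1$ is that of $2t+3i$. Thus $V\vartheta\ne0$ there, and $H\ne0$ by (\ref{dtheta}). The axis is the only vertical line in $\mathcal C$, so the similarity has the form $(z,t)\mapsto(az,|a|^2t+t_0)$. Equality of the tangent planes means that $a\big(2|a|^{-2}(t-t_0)+3i\big)$ is a real multiple of $2t+3i$ for all $t$. This forces $a=\pm1$ and $t_0=0$. The section $t=0$ of $\mathcal C$ is $x=-y^2+O(y^3)$ near the origin, which excludes $a=-1$.
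\end{proof}

\begin{proof}[Proof of Theorem \ref{T-class}]
Suppose that $\Sigma$ has no singular point. Lemma \ref{L-leaf}, applied to both orientations of $e_1$, gives $\alpha\equiv0$. Then $H\equiv0$, and $\vartheta$ is locally constant by (\ref{str}). By (\ref{dz}), $F(\Sigma)$ lies in a vertical plane. By completeness $F$ is a covering of that plane, hence an embedding.

Now let $p$ be a singular point, and suppose that $F$ is not an embedding onto a surface of type (2) or (4). By Lemma \ref{L-cont} there is a half-cubic $A$, with boundary line $\ell$, and a lift $j$ of $A$ through $p$. Choose $m\in j(\ell)$. The leaf through $m$ is transverse to $j(\ell)$, and we orient it to point out of $j(A)$. At $m$ we have $\alpha=0$ and $e_1\alpha=-\frac16H^2<0$. By Lemma \ref{L-leaf}, the leaf has $\alpha<0$ after $m$ and ends at a singular point $p'$.

Let $A',\ell',j'$ be given by Lemma \ref{L-cont} for $p'$. Followed backward from $p'$, the leaf starts in the open set $j'(A'\setminus\ell')$, where $\alpha\neq0$. It can leave this set only through $j'(\ell')$, where $\alpha=0$. So it leaves exactly at $m$. Hence $\ell'=\ell$, and $j=j'$ on $\ell$. Since $F$ is $C^2$, the cubics containing $A$ and $A'$ have the same 2-jets along $\ell$, and they coincide by Lemma \ref{L-cubic}. The leaf leaves $j(A)$ and enters $j'(A')$ at $m$, so $A$ and $A'$ are opposite halves. Together $j$ and $j'$ lift the whole cubic, and $F$ is an embedding of type (3).
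\end{proof}

\begin{proof}[Proof of Corollary \ref{C-closed}]
For (a), send a point off the surface to $\infty$, and apply Theorem \ref{T-class} and Lemma \ref{L-std}. For (b), an entire graph is complete, and only the surfaces of type (2) are entire graphs. A similarity changes $\pm\frac{\sqrt3}2r^2$ by an affine function.
\end{proof}

\section{Proof of Theorem \ref{T-flex}: surfaces of small energy}\label{S6}

We use two rapid oscillations, in the spirit of convex integration \cite{Gr}. The first runs across the leaves and makes
\[
E_1^+(\Sigma)=\int_{\Sigma^*}(H_{cr})_+^{3/2}\,|\Omega|
\]
small, where $a_+=\max(a,0)$. The second runs along the leaves and removes the negative part of $H_{cr}$. All surfaces in the construction are smooth.

\subsection{Coordinates along the leaves}
Near a nonsingular point we may assume, after a rotation, that $e_1x>0$. Choose coordinates $(x,\nu)$, ranging over a product of intervals, with $e_1\nu=0$. Put $Z=t+xy$, so that $\Theta=dZ-2y\,dx$. On the surface $y=\frac12Z_x$ and $\Theta=Z_\nu\,d\nu$, and we may assume $Z_\nu>0$. Conversely, every function $Z(x,\nu)$ with $Z_\nu>0$ defines in this way a nonsingular embedded surface. With $l=(1+\frac14Z_{xx}^2)^{1/2}$, the definitions and (\ref{str}) give
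\begin{equation}\label{Z}
e_1=l^{-1}\partial_x,\qquad H=\frac{Z_{xxx}}{2l^3},\qquad\alpha=\frac12e_1\log Z_\nu,\qquad\Omega=lZ_\nu\,dx\wedge d\nu.
\end{equation}
So $H_{cr}$ is a smooth function of $Z_{xx},Z_{xxx},Z_\nu,Z_{x\nu},Z_{xx\nu}$. We need two facts about it.

First, $H_{cr}$ is a quadratic polynomial in $Z_{xxx}$ with positive leading coefficient.

Second, choose a function $\sigma$ with $e_1\sigma=Z_\nu^{-1/2}$. Then $(\sigma,\nu)$ are coordinates and $e_1e_1\sigma=-\alpha\,e_1\sigma$. In (\ref{Z}), replace the function $Z_\nu$ by $\psi^4Z_\nu$, where $\psi>0$, and keep $Z_{xx}$ and $Z_{xxx}$. Then $\alpha$ becomes $\alpha+2e_1\psi/\psi$ and $\Omega$ becomes $\psi^4\Omega$, while $H_{cr}$ becomes
\begin{equation}\label{newH}
H_{cr}+2\,\frac{e_1e_1\psi+\alpha\,e_1\psi}\psi=H_{cr}+\frac2{Z_\nu}\frac{\psi_{\sigma\sigma}}\psi.
\end{equation}

A \emph{box} is a compact $(\sigma,\nu)$-rectangle inside such a chart.

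\subsection{Oscillation across the leaves}

\begin{lemma}\label{L-1d}
Let $L,\Lambda,\varepsilon>0$. For a positive function $\rho=\psi^4$ of $\sigma$ put
\[
I(\rho)=(\Lambda+\psi_{\sigma\sigma}/\psi)_+^{3/2}\,\rho.
\]
There is a smooth function $\rho(\sigma,\tau)>0$ on $[0,L]\times\mathbb R/\mathbb Z$, equal to $1$ for $\sigma$ near $0$ and $L$, such that
\[
\int_0^1\rho\,d\tau=1\ \text{ for all }\sigma,\qquad\int_0^L\!\!\int_0^1I(\rho)\,d\tau\,d\sigma<\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $a'=b^3$, $b'=-a^3$, $a(0)=0$, $b(0)=1$. This solution runs around the curve $a^4+b^4=1$ with some period $\Pi$. Where $ab\neq0$ it satisfies $a''/a=b''/b=-3a^2b^2$.

Let $n\ge3$ be an integer and $\lambda=n\Pi/L$. Put $f_1(\sigma)=a(\lambda\sigma)^4$ on $[L/n,L-L/n]$ and $f_1=0$ elsewhere, and put $f_2=1-f_1$. These functions are $C^3$, and $|f_i''|\le12\lambda^2f_i^{1/2}$. For $0<\eta<\frac12$ let $\rho_i=\eta+(1-2\eta)f_i$, so that $\rho_1+\rho_2=1$. Since $\psi''/\psi\le\rho''/(4\rho)$, we have
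\[
I(\rho_i)\le(\Lambda+3\lambda^2\rho_i^{-1/2})^{3/2}\rho_i,
\]
which is bounded independently of $\eta$. By dominated convergence,
\[
\lim_{\eta\to0}\int_0^L\big(I(\rho_1)+I(\rho_2)\big)d\sigma\le\frac{2L\Lambda^{3/2}}n+\frac L\Pi\int_0^\Pi(\Lambda-3\lambda^2a^2b^2)_+^{3/2}.
\]
The right side tends to $0$ as $n\to\infty$. Fix $n$, and then $\eta$, so that the integral on the left is less than $\varepsilon$.

Define $\rho=\rho_1/\eta$ for $0\le\tau<\eta$ and $\rho=\rho_2/(1-\eta)$ for $\eta\le\tau<1$. As $I$ is homogeneous of degree one, $\rho$ has all the required properties except smoothness. Extend it by $1$ and mollify in $(\sigma,\tau)$. The functions $\rho,\rho_\sigma,\rho_{\sigma\sigma}$ are approximated boundedly and almost everywhere, and the positive lower bound of $\rho$ is kept. So a fine enough mollification has all the properties.
\end{proof}

In the next two lemmas, a \emph{small deformation} in a box $\mathcal B$ replaces $Z$ by a smooth function $\tilde Z$ with $\tilde Z_\nu>0$, where $\tilde Z-Z$ is supported in $\mathcal B$ and $|\tilde Z-Z|+|\tilde Z_x-Z_x|$ is as small as we please.

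\begin{lemma}\label{L-across}
For every box $\mathcal B$ and $\varepsilon>0$ there is a small deformation after which $E_1^+(\mathcal B)<\varepsilon$.
\end{lemma}

\begin{proof}
Write $\mathcal B=[0,L]\times[\nu_0,\nu_1]$ and choose $\Lambda>0$ with $\Lambda\ge\frac12Z_\nu H_{cr}$ on $\mathcal B$. Take $\rho$ from Lemma \ref{L-1d}, with a number $\varepsilon'$ in place of $\varepsilon$. Let $\chi(\nu)\in[0,1]$ be a smooth cutoff supported in $(\nu_0,\nu_1)$. Put
\[
\psi^4=1+\chi(\nu)(\rho(\sigma,\tau)-1),\qquad g(x,\nu,\tau)=Z_\nu\int_0^\tau(\psi^4-1)\,d\tau'.
\]
The function $g$ is periodic in $\tau$. Let $\tilde Z=Z+\delta g(x,\nu,\nu/\delta)$. For $k\le3$,
\[
\partial_x^k\tilde Z=\partial_x^kZ+O(\delta),\qquad\partial_x^k\tilde Z_\nu=\partial_x^k(\psi^4Z_\nu)\big|_{\tau=\nu/\delta}+O(\delta).
\]
So this is a small deformation. By (\ref{newH}) and periodic averaging, the new value of $E_1^+(\mathcal B)$ tends, as $\delta\to0$, to
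\[
\int_{\mathcal B}\int_0^1\Big(H_{cr}+\frac2{Z_\nu}\frac{\psi_{\sigma\sigma}}\psi\Big)_+^{3/2}\psi^4\,d\tau\,|\Omega|.
\]
The part where $\chi=1$ is at most $c\,\varepsilon'$, with $c$ depending only on $Z$ and $\mathcal B$. On the rest, the integrand has a bound which depends on $\rho$ but not on $\chi$. We choose $\varepsilon'$ small, then $\chi$ equal to $1$ outside a set of small measure, and finally $\delta$ small.
\end{proof}

\subsection{Oscillation along the leaves}

\begin{lemma}\label{L-along}
For every box $\mathcal B$ and $\varepsilon>0$ there is a small deformation after which $E_1(\mathcal B)$ is less than the original value of $E_1^+(\mathcal B)+\varepsilon$.
\end{lemma}

\begin{proof}
At each point of $\mathcal B$ let $P(k)$ be the value of $H_{cr}$ with $Z_{xxx}$ replaced by $Z_{xxx}+k$. Where $H_{cr}<0$, this quadratic polynomial has roots $k_-<0<k_+$. There we put $k(x,\nu,\tau)=k_+$ for $0\le\tau<-k_-/(k_+-k_-)$, and $k=k_-$ on the rest of $\mathbb R/\mathbb Z$. Where $H_{cr}\ge0$ we put $k=0$. Then $k$ is bounded, has mean zero in $\tau$, and
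\[
\int_{\mathcal B}\int_0^1|P(k)|^{3/2}\,d\tau\,|\Omega|=E_1^+(\mathcal B).
\]
Cut $k$ off in $(x,\nu)$ and mollify it. We get a smooth $k$, supported inside $\mathcal B$ and still of mean zero, for which the integral is less than $E_1^+(\mathcal B)+\varepsilon$.

Let $g$ be the periodic solution of $g_{\tau\tau\tau}=k$ with mean zero, and put $\tilde Z=Z+\delta^3g(x,\nu,x/\delta)$. Then $\tilde Z_{xxx}=Z_{xxx}+k(x,\nu,x/\delta)+O(\delta)$, while $Z,Z_x,Z_{xx},Z_\nu,Z_{x\nu},Z_{xx\nu}$ change by $O(\delta)$. As $\delta\to0$, the new energy of $\mathcal B$ tends to the above integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-flex}]
Since $E_1(\Sigma)<\infty$, there are finitely many disjoint boxes whose complement has energy less than $\varepsilon/4$. Indeed, cover a large compact subset of $\Sigma^*$ by finitely many boxes. Then fill the interior of each one, minus the preceding ones, by disjoint smaller boxes up to a set of small energy.

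Applying Lemma \ref{L-across} in each box gives a surface $\Sigma'$ with $E_1^+(\Sigma')<\varepsilon/2$ and $E_1(\Sigma')<\infty$. Choose boxes for $\Sigma'$ in the same way, and apply Lemma \ref{L-along} in each with total error less than $\varepsilon/4$. The resulting surface has $E_1<\varepsilon$.

In both steps, linear interpolation between $Z$ and $\tilde Z$ keeps $Z_\nu>0$, so each chart stays embedded under the deformation in its box. The coordinates $x$, $y=\frac12Z_x$ and $t=Z-xy$ move arbitrarily little. Each box has positive distance from the other boxes and from the part of the surface outside its chart. Hence the interpolation is an isotopy, and it is as small as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-genus}]
Part (1) and the positivity in (2) follow from Corollary \ref{C-closed}. By Alexander's theorem an embedded torus in $S^3$ bounds a solid torus, so it is isotopic to the boundary of a thin tube around a knot. Every knot is isotopic to a smooth knot transverse to the contact structure \cite[Section 3.3]{Ge}. The tangent planes of a thin tube around such a knot nearly contain the direction of the knot, so the tube is nonsingular and has finite energy. Theorem \ref{T-flex} now gives (2).

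For (3) we use an index count, as was done in \cite{CHMY05} for surfaces of bounded $p$-mean curvature. Suppose that $E_1(\Sigma)<\infty$. By Proposition \ref{P-sing} and the Poincar\'e--Hopf theorem, $2-2g$ equals the number of singular points. Hence $g\le1$.
\end{proof}

\end{document}
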